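\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{The sharp threshold for the heat equation with nonlinearity and critical potential on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation in $\R^n_+$, $n\ge3$, with the boundary condition $\partial_\nu u=Vu+h(u)$. Here $h$ has order $\rho>1+1/n$ and $V$ is an arbitrary function in weak $L^{n-1}$. Global well-posedness for small data in the critical weak $L^p$-space is shown to be governed by one spectral radius: it holds when this number is less than $1$ and fails when it is greater than $1$. We also find the optimal smallness condition on the norm of $V$, including all endpoint cases, and the exact threshold for multipolar Hardy potentials.
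\end{abstract}

\section{Introduction}

Since the work of Baras and Goldstein \cite{BG} it has been known that a potential which scales like the equation can destroy the solvability of the heat equation once its size passes a threshold. For potentials on the boundary of a half-space the critical order is $-1$. The model is $\lambda/|x'|$, and the natural class is weak $L^{n-1}$, which also contains anisotropic potentials with infinitely many poles.

Let $n\ge3$, $\Omega=\R^n_+$, $\Sigma=\partial\Omega=\R^{n-1}$ and $\partial_\nu=-\partial_{x_n}$. We consider
\begin{equation}\label{P}
\partial_tu=\Delta u\ \text{ in }\Omega,\qquad \partial_\nu u=V(x')u+h(u)\ \text{ on }\Sigma,\qquad u(\cdot,0)=u_0,
\end{equation}
where $V\in L^{(n-1,\infty)}(\Sigma)$, $h(0)=0$ and
\begin{equation}\label{h}
|h(u)-h(v)|\le\eta|u-v|\,(|u|^{\rho-1}+|v|^{\rho-1}).
\end{equation}
Throughout, $\rho>1+1/n$ and
\[
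a=\frac1{\rho-1}\in(0,n),\qquad p=\frac na,\qquad q=\frac{n-1}a,\qquad a_*=\min\Big\{a,\ n-a,\ \frac{n-2}2\Big\}.
\]

De Almeida, Ferreira and Precioso \cite{AFP} developed a global theory of \eqref{P} for small $u_0\in L^{(p,\infty)}(\Omega)$. Their main theorem assumes that $\rho>\frac{n-1}{n-2}$ and that $\|V\|_{(n-1,\infty)}$ is below an unspecified constant. Our goal is to replace both assumptions by the sharp ones.

As in \cite{AFP}, the problem is understood in the integral form
\begin{equation}\label{int}
u=E(t)u_0+G\star\big(Vu+h(u)\big).
\end{equation}
Here $G(x,y,t)=(4\pi t)^{-n/2}\big(e^{-|x-y|^2/4t}+e^{-|x-y^*|^2/4t}\big)$ with $y^*=(y',-y_n)$, and
\[
E(t)u_0(x)=\int_\Omega G(x,y,t)u_0(y)\,dy,\qquad (A\star F)(x,t)=\int_0^t\!\!\int_\Sigma A(x,z,t-\tau)F(z,\tau)\,dz\,d\tau .
\]
We attach to $V$ the spectral radius $\beta_V(b)$ of a stationary operator on $L^{((n-1)/b,\infty)}(\Sigma)$. For $V\ge0$ this operator is $(-\Delta_{x'})^{-1/2}V$. We prove that \eqref{int} is globally well-posed for small data if $\beta_V(a_*)<1$. If $\beta_V(a_*)>1$ and $h(u)=|u|^{\rho-1}u$, there are arbitrarily small nonnegative data with no global nonnegative solution.

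The term $Vu$ is not treated as a small perturbation. We sum the perturbation series of the linear problem, bounding each term by powers of the stationary operator, and use the exponential weights of Davies \cite{Da} to localize. For nonexistence, a universal bound for nonnegative solutions gives bounds for averages of the Green function over balls, and an inequality of Hedberg--Adams type \cite{He,Ad} turns these into a spectral bound. The optimal constant comes from the Brascamp--Lieb--Luttinger inequality \cite{BLL}.

Let us recall related work. For $V=0$, $1+1/n$ is the Fujita exponent \cite{DFL,GL}, so the range of $\rho$ cannot be enlarged in general. Still for $V=0$, Ishige and Sato \cite{IS} used uniformly local spaces, and Hisa and Ishige \cite{HI} found necessary and sufficient conditions on the data; Lemma \ref{universal} is an analogue of their necessary condition. For $h=0$ and $V=\lambda/|x'|$, Ishige and Ishiwata \cite{II} identified the existence threshold with the best constant $\lambda_*$ in Kato's inequality. For interior potentials of inverse-square type, critical exponents were found in \cite{APP,Pi,IK}, and kernel bounds like those of Lemma \ref{hardy} are in \cite{MS}. The dependence of the $L^p$-range of a semigroup on the size of its potential is studied in \cite{LSV}. The norm of $|x|^{-1}(-\Delta)^{-1/2}$ on Lebesgue spaces is due to Herbst \cite{Her}.

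The novelties are as follows. The threshold is determined for each $V\in L^{(n-1,\infty)}(\Sigma)$, with no assumption on its sign, symmetry or asymptotics, and for each $\rho>1+1/n$. The admissible range of the norm of $V_+$ is determined exactly, endpoints included, while $V_-$ is unrestricted. We also correct the trace statement of \cite{AFP} (Remark \ref{trace}). The borderline $\beta_V(a_*)=1$ is not decided for a general $V$, but we show that both behaviours occur there.

Section 2 collects notation and basic facts. The results are stated in Section 3 and proved in Section 4.

\section{Preliminaries}

We write $A\lesssim B$ for $A\le CB$. Put
\[
X^s_b=L^{((n-1)/b,\,s)}(\Sigma),\qquad X_b=X_b^\infty,\qquad Y_b=L^{(n-1)/b}(\Sigma),
\]
with $\|f\|_{X_b}=\sup_{\tau>0}\tau^{b/(n-1)}f^{**}(\tau)$. Thus $V\in X_1$. The symmetric decreasing rearrangement of $|f|$ is $f^\#$.

We use the standard duality, interpolation, H\"older and convolution theorems for Lorentz spaces \cite{BL,ON}. The kernel $N=\int_0^\infty G\,dt$, restricted to $\Sigma\times\Sigma$, is that of $(-\Delta_{x'})^{-1/2}$. For $0<b<n-2$ the maps $V:X_b^s\to X^s_{b+1}$ and $N:X^s_{b+1}\to X_b^s$ are bounded, and
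\begin{equation}\label{Lambda}
N\big(|x|^{-b-1}\big)=\frac{|x|^{-b}}{\Lambda(b)},\qquad
\Lambda(b)=2\,\frac{\Gamma(\frac{b+1}2)\Gamma(\frac{n-1-b}2)}{\Gamma(\frac b2)\Gamma(\frac{n-2-b}2)} .
\end{equation}
On $(0,\frac{n-2}2]$ the function $\Lambda$ increases from $0$ to Kato's constant $\lambda_*=2\Gamma(\frac n4)^2/\Gamma(\frac{n-2}4)^2$.

\medskip\noindent\textbf{Amalgam norms.} Divide $\Sigma$ into the standard grid of cubes $Q$ of side $R$. For $0\le b\le n-1$ and $s\ge1$ let
\[
[f]_{b,s,R}=\Big(\sum_Q\big(R^{-b}\|f\|_{Y_b(Q)}\big)^s\Big)^{1/s}.
\]
This quantity is nonincreasing in $b$ and in $s$. H\"older's inequality for sums gives
\begin{equation}\label{scale}
[f]_{b,s,1}\lesssim R^{\min\{b,(n-1)/s\}}[f]_{b,s,R},\qquad 0<R\le1.
\end{equation}

\medskip\noindent\textbf{The kernel of the absorbing part.} Write $(A\star W)^j$ for the $j$-th iterate of $F\mapsto A\star(WF)$. For bounded $W$, integrating first in the tangential variables gives
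\[
|(G\star W)^jG|\le \sqrt\pi\,\|W\|_\infty^j\,t^{j/2}\,\Gamma(\tfrac{j+1}2)^{-1}G .
\]
So $G_W=\sum_{j\ge0}(G\star W)^jG$ converges. It is symmetric, has the semigroup property, and satisfies
\begin{equation}\label{res}
G_{W_1}-G_{W_2}=G_{W_1}\star(W_1-W_2)G_{W_2}.
\end{equation}
It is positive, as one sees by expanding around the classical Robin kernel $G_{-M}$, $M=\|W\|_\infty$. If $W\ge0$, then \eqref{res} shows that $\kappa\mapsto G_{-\kappa W}(x,y,t)$ is completely monotone, hence log-convex. This gives the well-known bound $G_{-W}\ge G\exp(-(G\star WG)/G)$.

Let $H$ be the decreasing limit of $G_{-\min\{V_-,m\}}$ as $m\to\infty$, and put $E^-(t)u_0=\int_\Omega H(\cdot,y,t)u_0(y)\,dy$. Splitting the time integral at $t/2$ gives
\[
(G\star V_-G)(x,y,t)\lesssim t^{-n/2}\big(\Psi_t(x)+\Psi_t(y)\big),\qquad \Psi_t(x)=\int_\Sigma\frac{V_-(z)e^{-|x-z|^2/8t}}{|x-z|^{n-2}}\,dz .
\]
These functions are finite outside a null subset of $\Sigma$, which we discard. By dominated convergence, $H$ is symmetric, has the semigroup property, and satisfies
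\begin{equation}\label{duh}
0\le H\le G,\qquad G=H+H\star V_-G=H+G\star V_-H.
\end{equation}
Moreover,
\begin{equation}\label{low}
H(x,y,t)\gtrsim e^{-\Psi(x)-\Psi(y)}\qquad(1\le t\le3,\ |x-y|\le5),
\end{equation}
where $\Psi=C\Psi_3$ is bounded on $\{x_n\ge1\}$ and has bounded integrals over unit balls of $\Sigma$. These bounds depend only on $n$ and $\|V_-\|_{X_1}$.

Let $\Pi(x,z,t)=\frac{x_n}{2t}G(x,z,t)$ be the Poisson kernel of the heat equation. For $x\in\Omega$, $G-\Pi\star G$ is the Dirichlet heat kernel, which is nonnegative and vanishes for $y\in\Sigma$. Hence \eqref{duh} gives
\begin{equation}\label{poisson}
H\ge\Pi\star H\qquad (x\in\Omega).
\end{equation}

\section{Functional setting and results}

A \emph{solution} is a measurable function $u$ for which the integrals in \eqref{int} converge absolutely and equality holds a.e.\ on $\Sigma\times(0,\infty)$. Since $G(x,z,t)\le G(x',z,t)$ for $z\in\Sigma$, formula \eqref{int} then defines $u$ a.e.\ in $\Omega\times(0,\infty)$. All solutions below are global in time.

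Fix $\omega$ with $\max\{1,p/\rho\}<\omega<p$. If $q>1$, that is, if $\rho>\frac n{n-1}$, we may and do take $\omega=q$. Note that $(n-1)/\omega>a-1$. Solutions and boundary sources are measured in the Banach spaces with norms
\[
\|u\|_{\cE_b}=\operatorname*{ess\,sup}_{t>0}t^{\frac a2}[u(t)]_{b,\rho\omega,\sqrt t},\qquad
\|F\|_{\cF_\mu}=\operatorname*{ess\,sup}_{t>0}t^{\frac{a+1}2}[F(t)]_{\mu,\omega,\sqrt t}.
\]
The first norm is invariant under the scaling $u\mapsto R^au(Rx,R^2t)$. This scaling replaces $V$ by $RV(R\,\cdot)$, which has the same norm in $X_1$.

Let $J\le N$ be the operator on $\Sigma$ with kernel $\int_0^\infty H\,dt$. For $0<b<n-2$ define
\[
T=JV_+,\qquad \beta_V(b)=\lim_{j\to\infty}\|T^j\|_{X_b\to X_b}^{1/j}.
\]
By Lemma \ref{spec}, $\beta_V$ is continuous, and it is nonincreasing on $(0,\frac{n-2}2]$.

\subsection{Existence and nonexistence}

\begin{theorem}\label{main}
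Let $n\ge3$, $\rho>1+1/n$ and $V\in L^{(n-1,\infty)}(\Sigma)$, and let $h$ satisfy \eqref{h} and $h(0)=0$.
\begin{itemize}
\item[(A)] (Existence and uniqueness) Suppose that $\beta_V(a_*)<1$, and fix $c\in(0,a_*)$ with $\beta_V(c)<1$. There are $\varepsilon,\delta>0$ such that, if $\|u_0\|_{L^{(p,\infty)}(\Omega)}\le\varepsilon$, then \eqref{int} has exactly one solution with $\|u\|_{\cE_c}\le\delta$. Moreover:
\begin{itemize}
\item[(i)] $u\in BC((0,\infty);L^{(p,\infty)}(\Omega))$, and $u(t)\to u_0$ in distributions as $t\to0^+$;
\item[(ii)] $u-E(t)u_0$ belongs to $BC((0,\infty);L^p(\Omega))$ and, if $q>1$, to $BC((0,\infty);L^q(\Sigma))$, with norms at most $C\|u_0\|_{(p,\infty)}$;
\item[(iii)] $u\ge0$ if $u_0\ge0$ and $h\ge0$ on $[0,\infty)$.
\end{itemize}
\item[(B)] (Continuous dependence) In (A), the same $c,\varepsilon,\delta$ serve for all potentials in a neighbourhood of $V$ in $X_1$. There the map $(u_0,V)\mapsto u$ is Lipschitz for the norms in (i) and (ii).
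\item[(C)] (Nonexistence) Suppose that $\beta_V(a_*)>1$ and $h(u)=|u|^{\rho-1}u$. Then there are bounded, compactly supported $u_0\ge0$ of arbitrarily small $L^{(p,\infty)}$-norm for which \eqref{int} has no nonnegative solution.
\end{itemize}
\end{theorem}

Thus the critical coupling constant of the family $\kappa V_+-V_-$ is exactly $1/\beta_V(a_*)$. If $u_0$, $V$, $h$ are homogeneous of degrees $-a$, $-1$, $\rho$, then uniqueness shows that the solution in (A) is self-similar.

\begin{remark}\label{trace}\rm
Theorem 3.1 of \cite{AFP} (we refer to the arXiv version) asserts that $u$ is bounded and continuous with values in $\mathcal X_{p,q}=L^{(p,\infty)}(\Omega)\times L^{(q,\infty)}(\Sigma)$. This needs a further hypothesis on $u_0$, because Lemma 4.1 there requires $d_1<d_2$ and is applied with $d_1=p>q=d_2$. Indeed,
\[
u_0=\varepsilon\mathbf 1_{\{x_n<1\}}(1+|x'|)^{-(n-1)/p}
\]
lies in $L^{(p,\infty)}(\Omega)$, but on $\Sigma$ we have $E(1)u_0\gtrsim(1+|x'|)^{-(n-1)/p}\notin L^{(q,\infty)}$. Item (ii) shows that this is the only obstruction: for $q>1$, $u\in BC((0,\infty);\mathcal X_{p,q})$ if and only if $E(t)u_0$ belongs to that space.
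\end{remark}

\subsection{The optimal smallness condition}

Normalize the norm of the positive part by
\[
\lambda(V)=\|V_+\|_{X_1}\big/\big\||x'|^{-1}\big\|_{X_1}.
\]
For $V=\sum_iv_i\big(\frac{x'-x^i}{|x'-x^i|}\big)|x'-x^i|^{-1}$, the triangle inequality gives $\lambda(V)\le\sum_i\sup(v_i)_+$.

\begin{theorem}\label{const}
Assume the hypotheses of Theorem \ref{main}.
\begin{itemize}
\item[(A)] We have $\beta_V(b)\le\lambda(V)/\Lambda(b)$. So Theorem \ref{main}(A),(B) apply whenever $\lambda(V)<\Lambda(a_*)$. If $V=\sum_i\lambda_i|x'-x^i|^{-1}$ with $x^i\in\Sigma$, $\lambda_i\ge0$ and $\sum_i\lambda_i<\infty$, then $\beta_V(b)=\sum_i\lambda_i/\Lambda(b)$.
\item[(B)] Let $\frac{n-2}2<a<\frac{n+2}2$ and $\lambda(V)\le\lambda_*$. For every small $u_0\in L^{(p,\infty)}(\Omega)$, \eqref{int} has a solution with properties (i)--(iii), which is Lipschitz in $u_0$. For a suitable $c>\frac{n-2}2$, it is the only small solution in $\cE_c$ of equation \eqref{mild} below.
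\item[(C)] Let $a\le\frac{n-2}2$ or $a\ge\frac{n+2}2$, and let $V=\Lambda(a_*)/|x'|$ and $h(u)=|u|^{\rho-1}u$. Then \eqref{int} has no nonnegative solution for any nontrivial $u_0\ge0$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Let $\lambda>0$ and $h(u)=|u|^{\rho-1}u$. By the two theorems, all small nonnegative data have global nonnegative solutions, for every $V$ with $\lambda(V)\le\lambda$, if and only if
\[
\lambda\le\lambda_*\quad\text{and}\quad 1+\frac1{n-\sigma}<\rho<1+\frac1\sigma,\qquad\text{where }\Lambda(\sigma)=\lambda,\ \ 0<\sigma\le\tfrac{n-2}2 .
\]
For $V=\Lambda(a_*)/|x'|$ we have $\beta_V(a_*)=1$, so (B) and (C) show that both behaviours occur on the borderline. The weaker form of uniqueness in (B) is unavoidable; see Remark \ref{nonuniq}.
\end{remark}

\section{Proofs}

Define the symmetric kernels, with values in $[0,\infty]$,
\[
K=\sum_{j\ge0}(H\star V_+)^jH,\qquad \cG=\int_0^\infty K\,dt .
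\]
Then $K=H+H\star V_+K=H+K\star V_+H$, and $\cG=\sum_jT^jJ$ on $\Sigma$. Unless stated otherwise, $K(t)$ and $G(t)$ denote the corresponding operators on $\Sigma$. We shall solve
\begin{equation}\label{mild}
u=E^-(t)u_0+K\star\big(V_+E^-u_0+h(u)\big).
\end{equation}

\subsection{Linear estimates}

\begin{lemma}\label{spec}
The spectral radius of $T$ on $X_b^s$ equals $\beta_V(b)$ for all $1\le s\le\infty$. The function $\beta_V$ is continuous and log-convex, and $\beta_V(b)=\beta_V(n-2-b)$. Also, $\beta_V(\frac{n-2}2)$ is the norm of $V_+^{1/2}JV_+^{1/2}$ on $L^2(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\beta(b,s)$ be the spectral radius on $X_b^s$. Real interpolation of $T^j$ gives
\[
\beta(b,s)\le\beta(b_0,s')^{1-\theta}\beta(b_1,s')^\theta,\qquad b=(1-\theta)b_0+\theta b_1,\quad b_0\ne b_1,
\]
for arbitrary second indices $s,s'$. Taking $s'=s$ gives log-convexity, hence continuity. Letting $b_0,b_1\to b$ gives independence of $s$.

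The adjoint of $JV_+$ on $Y_b$ is $V_+J$ on $Y_{n-1-b}$. Since $AB$ and $BA$ have the same spectral radius, the symmetry follows. The last claim follows in the same way by factoring $T$ through $V_+^{1/2}:X^2_{(n-2)/2}\to L^2$.
\end{proof}

\begin{lemma}\label{equiv}
Suppose that $E(t)|u_0|+G\star(|F|+V_-|u|)<\infty$ a.e. Then $u=E(t)u_0+G\star(F-V_-u)$ if and only if $u=E^-(t)u_0+H\star F$.
\end{lemma}

\begin{proof}
Put $\Phi=Eu_0+G\star F$ and $\Phi^-=E^-u_0+H\star F$. By \eqref{duh},
\[
\Phi-\Phi^-=H\star V_-\Phi=G\star V_-\Phi^-,
\]
with absolutely convergent integrals. The second equality gives the ``if'' part. Conversely, apply $H\star V_-$ to $u=\Phi-G\star V_-u$. This gives $H\star V_-u=\Phi-\Phi^--(G-H)\star V_-u$. Hence $G\star V_-u=\Phi-\Phi^-$, and $u=\Phi^-$.
\end{proof}

For $0<c\le\frac{n-1}2$ we say that $(K_c)$ holds if, for some $\gamma>0$, all $t>0$ and all cubes $Q,Q'\subset\Sigma$ of side $\sqrt t$,
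\[
\|\mathbf 1_QK(t)\mathbf 1_{Q'}\|_{Y_{n-1-c}\to Y_c}\lesssim t^{c-\frac n2}e^{-\gamma\dist(Q,Q')/\sqrt t}.\tag{$K_c$}
\]

\begin{lemma}\label{key}
If $0<c\le\frac{n-2}2$ and $\beta_V(c)<1$, then $(K_c)$ holds, uniformly for potentials in a neighbourhood of $V$ in $X_1$.
\end{lemma}

\begin{proof}
Fix $t$ and put $w(z)=e^{\gamma|z|/\sqrt t}$ with $0<\gamma\le1$. For $\tau\le t$ we have $w(z)-1\le\gamma|z|\tau^{-1/2}e^{|z|/\sqrt\tau}$. Therefore
\[
w(x-y)\int_0^tH(x,y,\tau)\,d\tau\le J(x,y)+C\gamma N(x,y)=:\tilde J(x,y).
\]
Some power of $T$ has norm less than $1$ on $Y_c$. Choose $\gamma$ so small that the same is true of $\tilde T=\tilde JV_+$. Then $\|\tilde T^i\|_{Y_c\to Y_c}$ decays geometrically.

The $j$-th term of $K(t)$ is the integral of $H(t_0)V_+H(t_1)\cdots V_+H(t_j)$ over the simplex $t_0+\dots+t_j=t$. On the part where $t_i$ is the largest time, $t_i\ge t/(j+1)$, and so
\[
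H(t_i)\le G(t_i)\le(j+1)^{n/2}G(t).
\]
Integrate each of the other $j$ times over $(0,t)$, and distribute the submultiplicative weight $w$ among the factors. Since $wG(t)\lesssim G(2t)$, we obtain the inequality between kernels
\[
wK(t)\lesssim\sum_{i,l\ge0}(i+l+1)^{n/2}\,\tilde T^i\,G(2t)\,(\tilde T^*)^l .
\]
By Young's inequality, $\|G(2t)\|_{Y_{n-1-c}\to Y_c}\lesssim t^{c-n/2}$. The series therefore converges in this norm, which proves $(K_c)$.

Finally, if $V'$ is another potential, \eqref{res} gives $|J-J'|\le N|V-V'|N$. So $T$ depends continuously on $V$ in operator norm, and the argument is locally uniform.
\end{proof}

\begin{lemma}\label{duhamel}
\begin{itemize}
\item[(a)] Assume $(K_c)$ with $c<n-a$. If $c\le b\le\mu\le n-1-c$ and $\mu<b+1$, then $\|K\star F\|_{\cE_b}\lesssim\|F\|_{\cF_\mu}$.
\item[(b)] Let $F\in\cF_\mu$ with $\mu<\min\{a+1,n-1\}$, and let $\omega\le s\le p$. Then $G\star F\in C((0,\infty);L^s(\Omega))$ and
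\[
\|(G\star F)(t)\|_{L^s(\Omega)}\lesssim t^{(n/s-a)/2}\|F\|_{\cF_\mu}.
\]
Also $G\star F$ is finite a.e.\ on $\Sigma\times(0,\infty)$. If $q>1$, it lies in $BC((0,\infty);L^q(\Sigma))$, with norm $\lesssim\|F\|_{\cF_\mu}$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling it suffices to estimate at $t=1$, with $\|F\|_{\cF_\mu}=1$. Write $\theta=1-\tau$.

(a) By $(K_c)$ and H\"older's inequality, for cubes of side $\sqrt\theta$,
\[
\|\mathbf 1_QK(\theta)\mathbf 1_{Q'}\|_{Y_\mu\to Y_b}\lesssim\theta^{-(1+\mu-b)/2}e^{-\gamma\dist(Q,Q')/\sqrt\theta}.
\]
Since $b\le\mu$, Young's inequality on $\mathbb Z^{n-1}$ allows us to sum over the small cubes. This gives the same bound for unit cubes, with the exponential replaced by $e^{-\gamma\dist(Q,Q')/2}$. Summing over unit cubes,
\begin{equation}\label{am}
[K(\theta)f]_{b,\rho\omega,1}\lesssim\theta^{-(1+\mu-b)/2}[f]_{\mu,\omega,1}.
\end{equation}
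This handles $\frac12<\tau<1$, because $\mu<b+1$. For $\tau<\frac12$ we use \eqref{am} with $n-1-c$ in place of $\mu$. By \eqref{scale},
\[
[F(\tau)]_{n-1-c,\omega,1}\lesssim\tau^{(m-a-1)/2},\qquad m=\min\{n-1-c,\ (n-1)/\omega\}.
\]
This is integrable, because $m>a-1$.

(b) The same summation, applied to the Gaussian kernel, gives
\[
\|G(\theta)f\|_{L^s(\Sigma)}\lesssim\theta^{-\frac12-\frac12(\mu-\frac{n-1}s)_+}[f]_{\mu,\omega,1}.
\]
As $G(x,z,\theta)=e^{-x_n^2/4\theta}G(x',z,\theta)$, the bound in $L^s(\Omega)$ has the extra factor $\theta^{1/(2s)}$. The singularity at $\theta=0$ is integrable in $L^s(\Omega)$ because $\mu<1+a\le1+n/s$. It is integrable in $L^q(\Sigma)$ because $\mu<1+a$, and in $L^1_{\rm loc}(\Sigma)$ it is only $\theta^{-1/2}$. For $\tau<\frac12$ we use $[F(\tau)]_{n-1,\omega,1}\lesssim\tau^{((n-1)/\omega-a-1)/2}$. Continuity in $t$ follows from these integrable majorants and the norm continuity of $G(\theta)$ for $\theta>0$.
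\end{proof}

For balls $B,B'\subset\Sigma$ of radii $r,R$, let $\langle A\rangle_{B,B'}$ be the mean of a kernel $A$ over $B\times B'$.

\begin{lemma}\label{test}
Let $0<\sigma'<\sigma<\frac{n-2}2$. If $\langle\cG\rangle_{B,B'}\lesssim R^{2-n}(R/r)^{\sigma'}$ whenever $r\le R$, then $\beta_V(\sigma)<1$.
\end{lemma}

\begin{proof}
Let $0<b<n-2$ and $\|v\|_{M_b}=\sup_Br^b|B|^{-1}\int_B|v|$. We first claim that, for some $\vartheta\in(0,1)$,
\begin{equation}\label{hed}
\|N(V_+v)\|_{X_b}\lesssim\|v\|_{X_b}^{1-\vartheta}\|v\|_{M_b}^{\vartheta}.
\end{equation}
Let $v\ge0$ and $g=V_+v$. Choose $\theta\in(0,1)$ with $b'=(1-\theta)b+\theta(n-1)<n-2$. Then
\[
\int_Bg\lesssim r^{n-2-b'}\|v\|_{Y_{b'}(B)}\lesssim r^{n-2-b'}\|v\|_{X_b}^{1-\theta}\|v\|_{L^1(B)}^\theta ,
\]
so $\|g\|_{M_{b+1}}\lesssim\|v\|_{X_b}^{1-\theta}\|v\|_{M_b}^\theta$. Let $\mathcal M$ be the maximal operator. Splitting the Riesz potential at distance $\ell$ gives $Ng\lesssim\ell\mathcal Mg+\ell^{-b}\|g\|_{M_{b+1}}$, and hence
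\[
Ng\lesssim(\mathcal Mg)^{\frac b{b+1}}\|g\|_{M_{b+1}}^{\frac1{b+1}}.
\]
Since $\|\mathcal Mg\|_{X_{b+1}}\lesssim\|v\|_{X_b}$, this proves \eqref{hed}.

For $0\le f\in X_{b+1}$, the partial sums $v_j=\sum_{i\le j}T^iJf$ lie in $X_b$ and satisfy $v_j\le Nf+N(V_+v_j)$. By \eqref{hed}, absorption and monotone convergence,
\begin{equation}\label{boot}
\|\cG f\|_{X_b}\lesssim\|f\|_{X_{b+1}}+\|\cG f\|_{M_b}.
\end{equation}

Now let $b\in[\sigma',n-2-\sigma']$ and $\bar b=n-2-b$. The hypothesis and the symmetry of $\cG$ give $\langle\cG\rangle_{B,B'}\lesssim r^{-b}R^{-\bar b}$ for all $r$ and $R$. So \eqref{boot} with $f=\mathbf 1_{B'}/|B'|$ gives $\|\cG f\|_{X_b}\lesssim R^{-\bar b}$. By duality, $\cG$ maps $X^1_{\bar b+1}$ boundedly into $M_{\bar b}$. By \eqref{boot} again, it maps $X^1_{\bar b+1}$ boundedly into $X_{\bar b}$.

Interpolating in $\bar b$, we find that $\cG:X_{\sigma+1}\to X_\sigma$ is bounded. Thus $S=\sum_jT^j=I+\cG V_+$ is bounded on $X_\sigma$. As $0\le(j+1)T^j\le S^2$, we get $\|T^j\|<1$ for large $j$.
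\end{proof}

\begin{lemma}\label{hardy}
Let $0<\sigma\le\frac{n-2}2$, $V=\Lambda(\sigma)/|x'|$ and $L\ge1$. For $x,y\in\overline\Omega\setminus\{0\}$ with $|x|,|y|\le L\sqrt t$,
\[
K(x,y,t)\asymp t^{\sigma-\frac n2}|x|^{-\sigma}|y|^{-\sigma}.
\]
\end{lemma}

\begin{proof}
Here $H=G$, and $K$ is the increasing limit of $G_{\min\{V,m\}}$. So $S(t)f=\int_\Omega K(\cdot,y,t)f(y)\,dy$ is a semigroup on nonnegative functions.

Let $\phi\asymp|x|^{-\sigma}$ be the harmonic extension of $|x'|^{-\sigma}$. By \eqref{Lambda}, $\partial_\nu\phi=V\phi$. Since $\phi$ is homogeneous,
\[
U(x,t)=t^{\sigma-n/2}e^{-|x|^2/4t}\phi(x)
\]
solves the linear problem away from $x=0$. As $\sigma<n-2$, the origin contributes nothing to Green's formula. Hence
\begin{equation}\label{green}
U(\tau+t)=E(t)U(\tau)+G\star\big(VU(\tau+\cdot)\big).
\end{equation}
We claim that
\begin{equation}\label{inv}
S(t)U(\tau)=U(\tau+t).
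\end{equation}
Iterating \eqref{green} gives ``$\le$''. For bounded $t$ we have $U(\tau+t)\lesssim|x|^{-(n-2)/2}$. So by \eqref{Lambda} the $j$-th remainder is $O((\Lambda(\sigma)/\lambda_*)^j)$ at each $x\ne0$, and equality holds if $\sigma<\frac{n-2}2$. If $\sigma=\frac{n-2}2$, let $U'$ correspond to $\sigma'<\sigma$. Then $S(t)U'(\tau)\ge U'(\tau+t)$, and $U'(\tau)\lesssim U(2\tau)$ uniformly as $\sigma'\uparrow\sigma$. Dominated convergence gives ``$\ge$''.

\emph{Upper bound.} By scaling let $|y|=1$, and put $t_1=L^{-2}$. Write $V=V_1+V_2$ with $V_2=V\mathbf 1_{\{|z|<1/2\}}$. Then
\[
K=G_{V_1}+K\star V_2G_{V_1},
\]
and $G_{V_1}\lesssim G$ for $t\le1$, since $V_1$ is bounded. For $|z|<\frac12$ and $\tau\le1$ we have $G(z,y,\tau)\lesssim1\lesssim[E(\tau)U(1)](z)$. Therefore
\[
K(\cdot,y,t_1)\lesssim G(\cdot,y,t_1)+S(t_1)U(1)\lesssim U(1+t_1).
\]
By \eqref{inv}, $K(x,y,t)\lesssim U(x,1+t)\lesssim t^{\sigma-n/2}|x|^{-\sigma}$ for all $t\ge t_1$.

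\emph{Lower bound.} For small $\ell>0$,
\[
U(1)\le C_\ell\mathbf 1_{\{|x|\le1/\ell\}}+C\ell^{n-2\sigma}U(\ell^2)+Ce^{-1/(8\ell^2)}U(2),
\]
with $C$ independent of $\ell$. Apply $S(1)$ and use \eqref{inv}. The left side becomes $U(2)$, which is $\gtrsim\phi$ on $\{|x|\le2L\}$. The last two terms become $o(1)\phi$ as $\ell\to0$. So, for some $\ell$,
\[
\int_{|z|\le1/\ell}K(x,z,1)\,dz\gtrsim\phi(x),\qquad|x|\le2L .
\]
Also $K(z,z',1)\ge G(z,z',1)\gtrsim1$ for $|z|,|z'|\le1/\ell$. The semigroup property gives $K(x,y,3)\gtrsim\phi(x)\phi(y)$ for $|x|,|y|\le2L$. Scaling completes the proof.
\end{proof}

\subsection{Nonlinear estimates}

We have
\begin{align}
\|E(\cdot)|u_0|\|_{\cE_0}&\lesssim\|u_0\|_{(p,\infty)},\label{n1}\\
\|Vu\|_{\cF_\mu}&\lesssim\|V\|_{X_1}\|u\|_{\cE_b}&&(b+1<\mu\le n-1),\label{n2}\\
\|h(u)-h(v)\|_{\cF_\mu}&\lesssim\|u-v\|_{\cE_b}\big(\|u\|_{\cE_b}^{\rho-1}+\|v\|_{\cE_b}^{\rho-1}\big)&&(b\rho\le\mu\le n-1).\label{n3}
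\end{align}
It suffices to check these at $t=1$. For \eqref{n1}, note that $u_0\in L^1+L^{\rho\omega}$ because $1<p<\rho\omega$, and that $[E(1)f]_{0,\rho\omega,1}\lesssim\|f\|$ for $f$ in either space. For \eqref{n2}, note that $V\in Y_{\mu-b}+L^{a\rho\omega}$ because $\mu-b>1$ and $a\rho\omega>n$. Thus $[V]_{\mu-b,a\rho\omega,1}\lesssim\|V\|_{X_1}$, and H\"older's inequality applies since $\frac1{a\rho}+\frac1\rho=1$. Finally, \eqref{n3} follows from \eqref{h} and H\"older's inequality.

\begin{lemma}\label{fix}
Assume $(K_c)$, where $c<\min\{a,n-a,n-2\}$ and $\max\{c\rho,1\}<n-1-c$. For every small $\delta>0$ there is $\varepsilon>0$ such that, if $\|u_0\|_{(p,\infty)}\le\varepsilon$, then \eqref{mild} has exactly one solution with $\|u\|_{\cE_c}\le\delta$. It solves \eqref{int}, satisfies (i)--(iii), and is Lipschitz in $u_0$.
\end{lemma}

\begin{proof}
Since $c\rho=c+c/a<c+1$, we can choose $\mu$ with
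\[
\max\{c\rho,1\}<\mu<\min\{c+1,\ n-1-c\}.
\]
Let $\Phi(u)$ be the right side of \eqref{mild}. We use $|E^-u_0|\le E|u_0|$, estimate \eqref{n1}, estimate \eqref{n2} with $b=0$, and \eqref{n3} and Lemma \ref{duhamel}(a) with $b=c$. On the ball of radius $\delta$ they give
\[
\|\Phi(0)\|_{\cE_c}\lesssim\|u_0\|_{(p,\infty)},\qquad\|\Phi(u)-\Phi(v)\|_{\cE_c}\lesssim\delta^{\rho-1}\|u-v\|_{\cE_c}.
\]
So $\Phi$ is a contraction of this ball for small $\delta$ and $\varepsilon$. Its fixed point $u$ is Lipschitz in $u_0$. Under the assumptions of (iii), $\Phi$ preserves nonnegativity, which proves (iii).

Since $K=H+H\star V_+K$, we have $u=E^-u_0+H\star(V_+u+h(u))$. Choose $\mu'$ with $c+1<\mu'<\min\{a+1,n-1\}$. By \eqref{n2} and \eqref{n3}, $|Vu|+|h(u)|\in\cF_{\mu'}$. Lemmas \ref{duhamel}(b) and \ref{equiv} now show that $u$ solves \eqref{int} and satisfies (ii). The Lipschitz bound in the norms of (ii) follows in the same way.

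Item (i) follows from the corresponding properties of $E(t)u_0$, together with $\|u(t)-E(t)u_0\|_{L^\omega(\Omega)}\lesssim t^{(n/\omega-a)/2}\to0$.
\end{proof}

Now let $h(u)=|u|^{\rho-1}u$ and let $u\ge0$ be any solution. By Lemma \ref{equiv},
\begin{equation}\label{pos}
u=E^-u_0+H\star(V_+u+u^\rho).
\end{equation}
We redefine $u$ on a null set so that \eqref{pos} holds everywhere, allowing the value $+\infty$. Iteration gives
\begin{equation}\label{minor}
u\ge E^-u_0+K\star(V_+E^-u_0+u^\rho).
\end{equation}

\begin{lemma}\label{universal}
There is $C=C(n,\rho,\|V_-\|_{X_1})$ such that the mean of $u$ over any cylinder $B(x_0,r)\times(t_0,t_0+r^2)\subset\Sigma\times(0,\infty)$ is at most $Cr^{-a}$.
\end{lemma}

\begin{proof}
Put $r_j=2^{-j}r$ and $t_{j+1}=t_j+5r_j^2$. Let $m_j$ be $r_j^a$ times the mean of $u$ over $B(x_0,r_j)\times(t_j,t_j+r_j^2)$. We claim that
\[
m_{j+1}\ge\kappa m_j^\rho,\qquad\kappa=\kappa(n,\rho,\|V_-\|_{X_1})>0.
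\]
Rescale so that $r_j=1$, and measure time from $t_j$. Let $B=B(x_0,1)\subset\Sigma$, and let $D\subset\Omega$ be the unit ball centred at $(x_0,2)$.

By \eqref{pos} and \eqref{poisson}, $u\ge\Pi\star u$ in $\Omega$. Hence $u(\cdot,2)\gtrsim m_j$ on $D$. By \eqref{pos} and the semigroup property, $u(\tau)\ge E^-(\tau-2)u(2)$. So \eqref{low} gives
\[
u(z,\tau)\gtrsim m_je^{-\Psi(z)}\quad\text{on }B\times(3,4).
\]
Now use $u\ge H\star u^\rho$ and \eqref{low} again:
\[
u(x,t)\gtrsim m_j^\rho e^{-\Psi(x)}\int_Be^{-(\rho+1)\Psi}\,dz\quad\text{on }B\times(5,6).
\]
We integrate over $B(x_0,\frac12)\times(5,5+\frac14)$. Jensen's inequality bounds both integrals involving $\Psi$ from below, and the claim follows.

If $\kappa^am_0>1$, then $\kappa^am_j\ge(\kappa^am_0)^{\rho^j}$. The times $t_j$ are bounded. So for every $x\in\Omega$ and every large $t$,
\[
u(x,t)\ge(\Pi\star u)(x,t)\ge C(x,t)^{-1}r_j^{n+1-a}m_j\to\infty .
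\]
This contradicts the finiteness of $u$ almost everywhere. Hence $m_0\le\kappa^{-a}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Part (A).} Since $c<a_*$, we have $\max\{c\rho,1\}<c+1<n-1-c$. So Lemmas \ref{key} and \ref{fix} give a solution with all the stated properties.

For uniqueness, suppose that $v\in\cE_c$ solves $v=Ev_0+G\star(Vv+F)$, where $v_0\in L^{(p,\infty)}(\Omega)$ and $F\in\cF_{n-1-c}$. We claim that
\begin{equation}\label{rep}
v=E^-v_0+K\star(V_+E^-v_0+F).
\end{equation}
By Lemma \ref{equiv}, $v=E^-v_0+H\star(V_+v+F)$. Iterate this identity. The remainders are bounded by $(H\star V_+)^j|v|$, and these are the terms of the series $K\star(V_+|v|)$. This series converges a.e., by \eqref{n2} and Lemma \ref{duhamel}(a) with $b=\mu=n-1-c>c+1$. So the remainders tend to zero, and \eqref{rep} holds.

In particular, every solution of \eqref{int} in $\cE_c$ solves \eqref{mild}. Uniqueness now follows from Lemma \ref{fix}.

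\medskip\noindent\textbf{Part (B).} The constants are locally uniform in $V$ by Lemma \ref{key}. Let $u,\tilde u$ correspond to $(u_0,V)$ and $(\tilde u_0,\tilde V)$. Then $v=u-\tilde u$ satisfies \eqref{rep} with
\[
v_0=u_0-\tilde u_0,\qquad F=h(u)-h(\tilde u)+(V-\tilde V)\tilde u .
\]
Choose $b\in(c,a_*)$, and $\mu$ with $\max\{c+1,b\rho\}<\mu<b+1$. Then $\mu<n/2<n-1-c$. Lemma \ref{duhamel}(a) and \eqref{n1}--\eqref{n3} give
\[
\|v\|_{\cE_b}\lesssim\|v_0\|_{(p,\infty)}+\delta^{\rho-1}\|v\|_{\cE_b}+\delta\|V-\tilde V\|_{X_1}.
\]
For small $\delta$ the middle term is absorbed. Lemma \ref{duhamel}(b), with an index between $b+1$ and $\min\{a+1,n-1\}$, transfers the bound to the norms in (i) and (ii).

\medskip\noindent\textbf{Part (C).} Suppose that the conclusion fails. Then there is $\varepsilon>0$ such that every datum $u_0=\varepsilon R^{-a}\mathbf 1_D$ has a nonnegative solution $u$. Here $D\subset\Omega$ is any ball with radius $R$ and centre $(y_0,2R)$. We shall show that $\beta_V(a_*)\le1$.

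\emph{Step 1: bounds for averages of $K$.} Put $f(z,\tau)=\int_\Omega\Pi(\xi,z,\tau)u_0(\xi)\,d\xi$ and $B'=B(y_0,R)\subset\Sigma$. Then $f\gtrsim R^{-a-1}$ on $B'\times(R^2,2R^2)$. By \eqref{poisson} and symmetry, $E^-u_0\ge H\star f$ on $\Sigma$. So \eqref{minor} gives $u\ge K\star f$.

Let $B\subset\Sigma$ be a ball of radius $r$, and let $\Theta\ge\max\{r,R\}^2$. By Lemma \ref{universal},
\[
R^{n-a}\int_0^\Theta\langle K(t)\rangle_{B,B'}\,dt\lesssim\int_0^{3\Theta}\frac1{|B|}\int_Bu\,dx\,dt\lesssim\Theta r^{-a}.
\]
Since $K$ is symmetric, the two balls may be interchanged. Therefore
\begin{equation}\label{avg}
\int_0^\Theta\langle K(t)\rangle_{B,B'}\,dt\lesssim\Theta R^{-n}(R/r)^{\min\{a,n-a\}},\qquad r\le R\le\sqrt\Theta .
\end{equation}

\emph{Step 2: $\beta_V(\frac{n-2}2)\le1$.} Suppose not. For $\zeta>0$ let $A_\zeta=V_+^{1/2}\big(\int_0^\infty e^{-\zeta t}H(t)\,dt\big)V_+^{1/2}$. By Lemma \ref{spec} and monotone convergence, there are $\zeta>0$ and $f\ge0$ with
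\[
\|f\|_2=1,\qquad(A_\zeta f,f)>1,
\]
such that $g=V_+^{1/2}f$ is bounded and compactly supported. By the spectral theorem, $(A_\zeta^jf,f)\ge1$ for even $j$, and the odd terms are nonnegative. Thus
\[
\int_0^\infty e^{-\zeta t}(K(t)g,g)\,dt=\sum_{j\ge1}(A_\zeta^jf,f)=\infty .
\]
This contradicts \eqref{avg} with $B=B'$ containing the support of $g$.

\emph{Step 3.} It remains to exclude the case $a_*=\min\{a,n-a\}<\frac{n-2}2$ with $\beta_V(a_*)>1$. Replace $V_+$ by $\kappa V_+$, with $\kappa<1$ close to $1$. This decreases $K$, so \eqref{avg} persists, and now
\[
\beta_V(a_*)>1>\beta_V(\tfrac{n-2}2).
\]
Let $\sigma$ be the largest solution of $\beta_V(\sigma)=1$ in $(a_*,\frac{n-2}2)$. For $\sigma<c<\frac{n-2}2$, Lemma \ref{key} gives
\[
\langle K(t)\rangle_{B,B'}\lesssim t^{c-n/2}(rR)^{-c},\qquad r\le R\le\sqrt t .
\]
Put $\theta=(\sigma-a_*)/2$ and $\Theta=R^2(R/r)^\theta$. We use \eqref{avg} for $t<\Theta$ and the last bound for $t>\Theta$. This gives
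\[
\langle\cG\rangle_{B,B'}\lesssim R^{2-n}\Big[(R/r)^{a_*+\theta}+(R/r)^{c-\theta(\frac{n-2}2-c)}\Big].
\]
If $c$ is close enough to $\sigma$, both exponents are smaller than $\sigma$. Lemma \ref{test} then gives $\beta_V(\sigma)<1$, a contradiction. \qed

\subsection{Proof of Theorem \ref{const}}

The Brascamp--Lieb--Luttinger inequality \cite{BLL} states that, for nonnegative functions $f_i$ on $\R^d$ and real numbers $c_{ik}$, the integral $\int\prod_if_i(\sum_kc_{ik}z_k)\,dz$ does not decrease when each $f_i$ is replaced by $f_i^\#$.

Let $\lambda\ge\lambda(V)$ and $V_\lambda=\lambda/|x'|$. For nonnegative functions $f_0,f_1,g_i$ on $\Sigma$ we claim that
\begin{multline}\label{bll}
\int f_0(z_0)f_1(z_{j+1})\prod_{i=0}^jg_i(z_i-z_{i+1})\prod_{i=1}^jV_+(z_i)\,dz\\
\le\int f_0^\#(z_0)f_1^\#(z_{j+1})\prod_{i=0}^jg_i^\#(z_i-z_{i+1})\prod_{i=1}^jV_\lambda(z_i)\,dz .
\end{multline}
Indeed, after rearranging, each factor $V_+^\#(z_i)$ is integrated against a symmetric nonincreasing function, because products and convolutions preserve this class. By the definition of $\lambda(V)$, $\int_{|z|<R}V_+^\#\le\int_{|z|<R}V_\lambda$ for all $R$. So these factors can be replaced by $V_\lambda$ one at a time.

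\medskip\noindent\textbf{Part (A).} Take $g_i=N$ and $f_1\in X_{b+1}$, so that $f_1^\#\lesssim\|f_1\|_{X_{b+1}}|x|^{-b-1}$. By \eqref{bll}, \eqref{Lambda} and duality,
\[
\|T^jJ\|_{X_{b+1}\to X_b}\lesssim(\lambda/\Lambda(b))^j
\]
uniformly in $j$. Since $T^{j+1}=T^jJV_+$, we get $\beta_V(b)\le\lambda(V)/\Lambda(b)$.

Now let $V=\sum_i\lambda_i|x'-x^i|^{-1}$ and $\lambda=\sum_i\lambda_i\ge\lambda(V)$. Replacing $V$ by $RV(R\,\cdot)$ does not change $\|T^j\|$, and $\liminf_{R\to\infty}RV(Rx')\ge V_\lambda(x')$. Apply the rescaled operators to $|x|^{-b}$. Fatou's lemma and \eqref{Lambda} give $\|T^j\|\ge(\lambda/\Lambda(b))^j$, which proves the equality.

\medskip\noindent\textbf{Part (B).} Let $\sigma=\frac{n-2}2<c\le\frac{n-1}2$. We verify $(K_c)$. Let $f_0,f_1\ge0$ be supported in cubes $Q,Q'$ of side $\sqrt t$. Choose $\xi\in\R^{n-1}$ of length $t^{-1/2}$, pointing from the centre of $Q'$ to the centre of $Q$. Then
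\[
e^{\xi\cdot(x-y)}\gtrsim e^{\dist(Q,Q')/\sqrt t}\quad\text{on }Q\times Q'.
\]
In the series for $K$ use $H\le G$, and distribute the weight $e^{\xi\cdot(x-y)}$ among the factors. On $\Sigma$, the function $e^{\xi\cdot z}G(z,0,\tau)$ is a translate of $e^{\tau|\xi|^2}G(z,0,\tau)$, and the times $\tau$ add up to $t$. Let $K_*$ be the kernel belonging to $V_{\lambda_*}$. Then \eqref{bll} and Lemma \ref{hardy} give
\begin{align*}
e^{\dist(Q,Q')/\sqrt t}(K(t)f_1,f_0)&\lesssim(K_*(t)f_1^\#,f_0^\#)\lesssim t^{\sigma-\frac n2}\prod_{i=0,1}\int_{|x|\le C\sqrt t}\frac{f_i^\#}{|x|^\sigma}\,dx\\
&\lesssim t^{c-\frac n2}\|f_0\|_{Y_{n-1-c}}\|f_1\|_{Y_{n-1-c}} .
\end{align*}
This is $(K_c)$. Since $\sigma<a<n-\sigma$, the other hypotheses of Lemma \ref{fix} hold for $c$ close to $\sigma$. That lemma gives the assertion.

\medskip\noindent\textbf{Part (C).} Put $\sigma=a_*$, so that $a=\sigma$ or $a=n-\sigma$. Suppose that $u\ge0$ is a solution. By \eqref{minor}, $u\ge S(t)u_0+K\star u^\rho$. By Lemma \ref{hardy} there is $t_0\ge1$ such that
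\[
u(y,\tau)\gtrsim\tau^{\sigma-n/2}|y|^{-\sigma},\qquad\tau\ge t_0,\ |y|\le\sqrt\tau .
\]
We insert this bound into $u\ge K\star u^\rho$ and use Lemma \ref{hardy} again. Recall that $a\rho=a+1$.

If $a=n-\sigma$, then for $|x|\le\sqrt{t/2}$ and $t>2t_0$,
\[
u(x,t)\gtrsim t^{-\frac a2}\int_{t_0}^{t/2}\tau^{-\frac\sigma2-\frac{a+1}2+\frac{n-1}2}\,d\tau=t^{-\frac a2}\log\frac t{2t_0}.
\]
This contradicts Lemma \ref{universal} on large cylinders.

If $a=\sigma$, then for $|x|\le1$ and $t_0+1\le t\le t_0+2$,
\[
u(x,t)\gtrsim|x|^{-a}\int_{|x|^2}^1\theta^{\sigma-\frac n2-\frac\sigma2-\frac{a+1}2+\frac{n-1}2}\,d\theta=2|x|^{-a}\log\frac1{|x|}.
\]
This contradicts Lemma \ref{universal} on small cylinders. \qed

\begin{remark}\label{nonuniq}\rm
Let $V=\lambda_*/|x'|$, $h=0$ and $\sigma=\frac{n-2}2<a<\frac{n+2}2$. Since $\|U(\tau)\|_{L^1(\Omega)}=C\tau^{\sigma/2}$, letting $\tau\to0$ in \eqref{green} gives $U=G\star VU$. Hence
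\[
w(t)=\int_0^tU(t-\tau)\,\tau^{(\sigma-a)/2}\,d\tau
\]
is a nonzero self-similar solution of \eqref{int} with $u_0=0$. It satisfies $w(x,1)\lesssim|x|^{-\sigma}(1+|\log|x||)e^{-|x|^2/8}$, so it lies in $\cE_c$ for every $c>\sigma$. Thus, in Theorem \ref{const}(B), uniqueness in a ball of $\cE_c$ cannot hold for \eqref{int} itself.
\end{remark}

\end{document}
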